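\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsfonts,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$C\not\sim C^-$ by a signed area]
{The tropical Ceresa theorem: a proof by signed area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zharkov's theorem that $W_k$ and $W_k^-$, $1\le k\le g-2$, are not algebraically equivalent in the Jacobian of a generic tropical curve of genus $g$ containing $K_4$. An example shows that genericity cannot be dropped.
\end{abstract}
\maketitle

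\section{Introduction}
Ceresa \cite{ceresa} proved that in the Jacobian of a very general complex curve of genus $g\ge3$ the cycle $W_k$, $1\le k\le g-2$, is not algebraically equivalent to its reflection $W_k^-$. Zharkov \cite{Zh} found the counterpart for generic tropical curves containing the graph $K_4$. This note gives a shorter proof of his theorem.

Zharkov constructs a 2-chain bounded by $W_1-W_1^-$ in genus 3, integrates his determinantal form over it, and compares the result with the periods of the form. He reaches higher genus by deleting edges, and higher $k$ by degeneration. Ritter \cite{ritter} extended the computation for $k=1$ to all graphs, treating the edge lengths as variables as in Corey and Li \cite{CL}. Amini, Corey and Monin \cite{ACM} defined an obstruction for cycles of any dimension through tropical intermediate Jacobians, and gave a formula for the class of $W_1-W_1^-$. In these works the obstruction is a class in a quotient group, and one has to show that it survives there.

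We keep the determinantal form but remove its periods. Generic edge lengths can be sent to any numbers we like by a $\Q$-linear map $\R\to\R$. We choose these numbers, some of them negative, so that the polarization acquires a two-dimensional kernel. The form then has a periodic primitive, whose integral over a cycle is a real number invariant under algebraic equivalence. For $W_k$ this number is a nonzero multiple of a signed area in the plane. We need no chain bounded by $W_k-W_k^-$, no computation of periods, and no induction on $g$ or $k$.

The use of framed chains, and the vanishing of the determinantal form along an algebraic equivalence, are Zharkov's ideas; we prove what we need about them for all $k$. Applying a $\Q$-linear function to lengths is the familiar device from the proof of Dehn's theorem on dissections of rectangles \cite{dehn}. Our signed lengths come from the classical self-stress of a square with its two diagonals.

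\section{Tropical curves and the cycles $W_k$}
\subsection{Curves and Jacobians}
A tropical curve $C$ is a finite connected graph whose edges $e$ have lengths $\ell_e>0$. As in \cite{Zh}, infinite leaves are discarded. Orient each edge $e$ from $e^-$ to $e^+$, and write $\alpha(e)$ for the coefficient of $e$ in a cycle $\alpha\in H_1(C,\R)\cong\R^g$. Put
$$V=H_1(C,\R)^*,\qquad \Gamma_2=\Hom(H_1(C,\Z),\Z)\subset V,$$
and let $b_e\in\Gamma_2$ be the functional $\alpha\mapsto\alpha(e)$. The {\em Jacobian} \cite{MZ} is
$$J=J(C)=V/\Gamma_1,\qquad
\Gamma_1=\Big\{\sum_e\gamma(e)\ell_eb_e\ :\ \gamma\in H_1(C,\Z)\Big\}.$$
A subspace of $V$ is {\em rational} if it is spanned by vectors of $\Gamma_2$. We write $\langle\sigma\rangle$ for the tangent space of a polytope $\sigma$, and call $\sigma$ rational if the tangent spaces of all its faces are.

\subsection{The Abel-Jacobi map}
The map $\mu:C\to J$ sends a base point to $0$ and has constant velocity $b_e$ along each edge $e$. Let $\mu^k:C^k\to J$ be the sum of $k$ copies of $\mu$, and let $W_k$ be its image. As a weighted cycle $W_k=\frac1{k!}\mu^k_*(C^k)$ for $k\le g$ (see \cite[\S8]{GS}). For any cycle $Z$ we write $Z^-$ for its image under $x\mapsto-x$.

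\section{Algebraic equivalence in $J(C)$}
An algebraic $k$-cycle is a balanced $k$-dimensional complex of rational polytopes with integer weights, taken up to subdivision. Let $S$ be a tropical curve. A $(k+1)$-cycle $W$ in $J\times S$ has a fibre $Z_s\subset J$ over each $s\in S$, its stable intersection with $J\times s$. {\em Algebraic equivalence} is the additive equivalence relation $\sim$ generated by $Z_{s_1}\sim Z_{s_2}$.

We recall the weights of $Z_s$. Subdivide so that $s$ is a vertex of $S$ and each cell of $W$ maps into an edge. Choose an edge at $s$, with length coordinate $t$. A $k$-cell $\rho$ over $s$ has weight
\begin{equation}\label{eq:fibre}
\sum_\tau w_\tau\,|dt(n_\tau)|.
\end{equation}
Here $\tau$ runs over the $(k+1)$-cells adjacent to $\rho$ which extend over the chosen edge, $w_\tau$ is the weight of $\tau$, and $n_\tau$ generates the lattice of $\langle\tau\rangle$ modulo that of $\langle\rho\rangle$. This is the divisor on $W$, in the sense of \cite{AR}, of a local equation of $s$. By balancing it does not depend on the chosen edge.

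\begin{theorem}\label{thm:main}
Let $C$ be a tropical curve of genus $g$ whose graph has $K_4$ as a minor, for instance as a subgraph. Suppose that its edge lengths are linearly independent over $\Q$. Then $W_k\not\sim W_k^-$ for $k=1,\dots,g-2$. Moreover, $W_k-W_k^-$ has infinite order modulo algebraic equivalence.
\end{theorem}

\begin{remark}
The hypothesis excludes only countably many hyperplanes in the space of edge lengths, so this gives Theorems 3 and 8 of \cite{Zh}. The latter is printed without the word ``generic'', but it is deduced there from the former, which assumes it. Section \ref{section:special} shows that the assumption is necessary.
\end{remark}

\subsection{Algebraic cycles and framed chains}
Let $\sigma$ be an oriented $k$-cell of a $k$-cycle $Z$. Its {\em framing} $\omega_\sigma$ is its weight times the positive generator of $\bigwedge^k(\langle\sigma\rangle\cap\Gamma_2)$. The balancing condition says exactly that the chain $[Z]=\sum\omega_\sigma\sigma$ has zero boundary. The same holds for cycles in $J\times S$ over the interior of an edge. Push-forward acts on both cells and framings. Hence, after ordering the edges of $C$,
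\begin{equation}\label{eq:Wk}
[W_k]=\sum_{e_1<\dots<e_k}(b_{e_1}\wedge\dots\wedge b_{e_k})\ \mu^k(e_1\times\dots\times e_k).
\end{equation}

\begin{lemma}\label{lemma:boundary}
Let $W$ be a $(k+1)$-cycle in $J\times S$, and let $[s_1,s_2]$ be a segment in an edge of $S$ with length coordinate $t$. Triangulate the part of $W$ over this segment, refining its cells. Give each $(k+1)$-simplex $\tau$ the coefficient $\beta_\tau=\iota_{dt}\omega_\tau\in\bigwedge^k(\langle\tau\rangle\cap V)$, where $\iota$ denotes contraction. Then
$$\partial\sum_\tau\beta_\tau\tau=[Z_{s_2}]\times s_2-[Z_{s_1}]\times s_1 .$$
\end{lemma}
\begin{proof}
Let $\rho$ be a $k$-simplex. If it does not lie over an endpoint, its coefficient in $\partial\sum\omega_\tau\tau$ is zero by balancing, and remains zero after contraction.

Let $\rho$ lie over an endpoint. The adjacent simplices contained in the fibre have $\beta_\tau=0$. Orient each other adjacent $\tau$ so that $\rho$ occurs positively in $\partial\tau$. Then $\omega_\tau=w_\tau n_\tau\wedge\omega$, where $\omega$ is the framing of $\rho$ with weight one and $n_\tau$ points out of $\tau$. Thus $\beta_\tau=w_\tau dt(n_\tau)\,\omega$. Since $dt(n_\tau)$ is positive at $s_2$ and negative at $s_1$, the claim follows from \eqref{eq:fibre}.
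\end{proof}

\subsection{A primitive of the determinantal form}
Fix $1\le k\le g-2$ and linear coordinates $x_1,\dots,x_g$ on $V$. Put
$$\theta=dx_4\wedge\dots\wedge dx_{k+2},\qquad \nu=dx_3\wedge\theta,$$
with $\theta=1$ if $k=1$. For $\omega\in\bigwedge^kV$ define a vector $u\in V$ by $\xi(u)=(\xi\wedge\theta)(\omega)$ for all $\xi\in V^*$. Consider the $k$-form
\begin{equation}\label{eq:eta}
\eta_\omega=u_1x_2\,\nu-x_1\,\iota_u(dx_2\wedge\nu),
\end{equation}
where $u_1=dx_1(u)$. It is linear in $\omega$, and
$$d\eta_\omega=\iota_u(dx_1\wedge dx_2\wedge\nu).$$
For $k=1$ we have $u=\omega$, and $d\eta_\omega$ is Zharkov's determinantal form.

Suppose $\omega\in\bigwedge^kL$ for a subspace $L\subset V$. Then $u\in L$, because every $\xi$ vanishing on $L$ vanishes on $u$. Forms of degree greater than $\dim L$ restrict to zero on $L$, hence so do their contractions with $u$. Therefore, on any translate of $L$:
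\begin{enumerate}
\item[(i)] $d\eta_\omega$ vanishes if $\dim L\le k+1$;
\item[(ii)] the second term of \eqref{eq:eta} vanishes if $\dim L\le k$.
\end{enumerate}

Now let $\varphi:\R\to\R$ be a $\Q$-linear map, and let $\Phi=\varphi\otimes\mathrm{id}$ act on $V=\R\otimes\Gamma_2$. The map $\Phi$ is usually discontinuous, but it is additive and sends each rational subspace into itself. Assume that
\begin{equation}\label{eq:periodic}
x_1(\Phi\lambda)=x_2(\Phi\lambda)=0\quad\text{for all }\lambda\in\Gamma_1 .
\end{equation}
Given an oriented rational $k$-polytope $\sigma$ in $J$ with a coefficient $\omega\in\bigwedge^kV$, lift it to $V$ and triangulate it. Let $f:\sigma\to V$ agree with $\Phi$ at the vertices of the triangulation and be affine on each simplex. Put
$$I(\omega\sigma)=\int_\sigma f^*\eta_\omega,\qquad I(Z)=\sum_\sigma I(\omega_\sigma\sigma).$$

\begin{lemma}\label{lemma:invariant}
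The number $I(\omega\sigma)$ is independent of the choices and additive under subdivision into rational polytopes. The resulting homomorphism $I$ from $k$-cycles to $\R$ satisfies $I(Z^-)=-I(Z)$ and is invariant under algebraic equivalence.
\end{lemma}
\begin{proof}
Another lift changes $f$ by a vector of $\Phi(\Gamma_1)$. By \eqref{eq:periodic}, translation by such a vector preserves $\eta_\omega$.

For any triangulation, $f$ sends each face $\rho$ of $\sigma$ into the affine space $\Phi(p)+\langle\rho\rangle$, where $p$ is any point of $\rho$. So does the linear homotopy between the maps given by two triangulations. This homotopy thus sends $\sigma\times[0,1]$ into a $k$-dimensional space, where $d\eta_\omega$ vanishes. For each facet $\rho$ it sends $\rho\times[0,1]$ into a $(k-1)$-dimensional space, where $\eta_\omega$ vanishes. By Stokes' theorem the two integrals agree. Additivity follows by choosing a triangulation which refines the subdivision.

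Reflection multiplies $\omega$ by $(-1)^k$ and replaces $f$ by $-f$. The latter gives a factor $(-1)^{k+1}$, since $\eta_\omega$ is a $k$-form with linear coefficients. Hence $I(Z^-)=-I(Z)$.

Since $S$ is connected, it remains to compare the two fibres in Lemma \ref{lemma:boundary}. Lift each simplex $\tau$ to $V\times[s_1,s_2]$, let $\pi$ be the projection to $V$, and let $f:\tau\to V$ be the affine map equal to $\Phi\circ\pi$ at the vertices. As above, the forms $f^*\eta_\omega$ do not depend on the lifts, so they agree on common faces. Lemma \ref{lemma:boundary} and Stokes' theorem give
$$I(Z_{s_2})-I(Z_{s_1})=\sum_\tau\int_{\partial\tau}f^*\eta_{\beta_\tau}
=\sum_\tau\int_\tau f^*d\eta_{\beta_\tau}.$$
The subspace $L=\pi\langle\tau\rangle$ is rational, so $f(\tau)$ lies in a translate of $L$. Also $\dim L\le k+1$ and $\beta_\tau\in\bigwedge^kL$. Every term on the right vanishes by (i).
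\end{proof}

\subsection{Signed lengths and a square}
For a function $h$ on the vertices of $C$ write $dh(e)=h(e^+)-h(e^-)$ and $\bar h(e)=\frac12(h(e^+)+h(e^-))$.

\begin{lemma}\label{lemma:square}
Suppose the graph of $C$ has a $K_4$ minor. Then there are real numbers $m_e$, a basis $\alpha_1,\dots,\alpha_g$ of $H_1(C,\R)$, and functions $h_1,h_2$ on the vertices such that:
\begin{enumerate}
\item[(a)] $m_e\alpha_i(e)=dh_i(e)$ for $i=1,2$ and all $e$;
\item[(b)] in this basis the form $q(\alpha,\alpha')=\sum_em_e\alpha(e)\alpha'(e)$ has the matrix $\diag(0,0,q_3,\dots,q_g)$, with all $q_j\ne0$;
\item[(c)] the functional $A(\alpha)=\sum_e\alpha(e)\,\bar h_2(e)\,dh_1(e)$ is nonzero on $\alpha_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $C$ is connected and has a $K_4$ minor, its vertices can be covered by four disjoint trees $T_1,\dots,T_4$, any two of which are joined by an edge. Put $m_e=0$ on these trees. Let $n_{ij}$ be the number of remaining edges joining $T_i$ to $T_j$, where $i=j$ is allowed. On each such edge put
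$$m_e=\eps_i\eps_jn_{ij},\qquad(\eps_1,\eps_2,\eps_3,\eps_4)=(1,1,-1,-1).$$

A cycle $\alpha$ is in the kernel of $q$ exactly when the cochain $m_e\alpha(e)$ is a coboundary $dh(e)$. Such an $h$ is constant on each tree. Conversely, a function $h$ constant on each tree prescribes the values $\alpha(e)=dh(e)/m_e$ off the trees. They extend to a cycle, necessarily unique, if and only if the total flow out of each $T_i$ is zero. As $\sum\eps_j=0$, this flow is
$$\sum_j\eps_i\eps_j\big(h(T_j)-h(T_i)\big)=\eps_i\sum_j\eps_jh(T_j).$$
So $\ker q$ is the space of solutions of $h(T_1)+h(T_2)=h(T_3)+h(T_4)$ modulo constants, and has dimension two. A basis $h_1,h_2$ is obtained by letting $(h_1,h_2)$ send $T_1,T_2,T_3,T_4$ to the corners
$$(0,0),\quad(1,1),\quad(1,0),\quad(0,1)$$
of the unit square. Let $\alpha_1,\alpha_2$ be the corresponding cycles.

The number $A(\alpha)$ is the signed area $\int_\alpha h_2\,dh_1$ of the cycle $\alpha$ drawn in the plane with straight edges. A circuit through $T_1,T_2,T_3$ is drawn as half of the square, so $A=\pm\frac12$ on it. Also $q\ne0$, since $g\ge3$. We can therefore choose $\alpha_3$ with $A(\alpha_3)\,q(\alpha_3,\alpha_3)\ne0$, and complete $\alpha_1,\alpha_2,\alpha_3$ to a $q$-orthogonal basis.
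\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Take the data of Lemma \ref{lemma:square}, and use $\alpha_1,\dots,\alpha_g$ as the coordinates on $V$, so that $x_i(b_e)=\alpha_i(e)$. The lengths are linearly independent, so there is a $\Q$-linear map $\varphi$ with $\varphi(\ell_e)=m_e$ for all $e$. By (a),
$$x_i\big(\Phi(\ell_eb_e)\big)=dh_i(e),\qquad i=1,2.$$
Summing along cycles gives \eqref{eq:periodic}. Summing along paths shows that $x_2(\Phi\mu(v))-h_2(v)$ is the same for all vertices $v$. Adding a constant to $h_2$ affects neither (a) nor $A$, so we may assume that this difference is zero. By Lemma \ref{lemma:invariant} it suffices to prove $I(W_k)\ne0$.

Consider a term of \eqref{eq:Wk} with nonzero framing, indexed by $E=\{e_1<\dots<e_k\}$. Its cell is a parallelepiped, parametrized by $p+\sum t_j\ell_{e_j}b_{e_j}$ with $t\in[0,1]^k$, where $p$ lifts $\sum\mu(e_j^-)$. Triangulate it without new vertices. Then $f$ is the affine map
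$$f(t)=\Phi(p)+\sum_jt_jm_{e_j}b_{e_j},$$
and the mean value of $x_2\circ f$ is $\sum_{e\in E}\bar h_2(e)$. For $r=1,3$ let $D_r(E)$ be the determinant of the matrix $(\alpha_i(e))$ with rows $i=r,4,\dots,k+2$ and columns $e\in E$. Then $u_1=D_1(E)$ and $f^*\nu=D_3(E)\prod_{e\in E}m_e\ dt_1\wedge\dots\wedge dt_k$. By (ii),
$$I(W_k)=\sum_E D_3(E)D_1(E)\Big(\prod_{e\in E}m_e\Big)\sum_{e\in E}\bar h_2(e).$$
By the Cauchy-Binet formula this is the coefficient of $z$ in $\det M(z)$, where
$$M(z)_{ij}=\sum_e\big(1+z\bar h_2(e)\big)\,m_e\,\alpha_i(e)\alpha_j(e)$$
has rows $i=3,4,\dots,k+2$ and columns $j=1,4,\dots,k+2$. By (b) we have $M(0)=\diag(0,q_4,\dots,q_{k+2})$. By (a) the upper left entry of $M(z)$ is $zA(\alpha_3)$. Hence
$$I(W_k)=A(\alpha_3)\,q_4\cdots q_{k+2}\ne0,$$
where the product of the $q_j$ is empty for $k=1$. \qed

\begin{remark}
The theorem also holds with $K_4$ replaced by $L_3$, the triangle with doubled edges; for $k=1$ and very general lengths this is due to Ritter \cite{ritter}. In Lemma \ref{lemma:square} use three trees, pairwise joined by at least two edges. Choose nonzero $m_e$ off the trees so that $\sum1/m_e=0$ over the edges joining any two distinct trees. Then every $h$ constant on each tree gives an element of $\ker q$, and a triangle replaces the square.
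\end{remark}

\section{Curves with special edge lengths}\label{section:special}
This section is independent of the proof above. It shows that Theorem \ref{thm:main} needs a hypothesis on the lengths. It also answers in the negative the question in \cite[Introduction]{ritter} of whether $W_1\not\sim W_1^-$ for every curve not of hyperelliptic type.

\begin{proposition}
Let $C$ be the curve of type $K_4$ in which the three edges at one vertex have length $1$ and the other edges have lengths $2,3,4$. Then $W_1\sim W_1^-$.
\end{proposition}
\begin{proof}
The three triangles through that vertex, coherently oriented, form a basis of $H_1(C,\Z)$. In the dual basis of $\Gamma_2$ the $b_e$ are, up to sign, the basis vectors and their differences, and $\Gamma_1$ is spanned by the columns of
$$\begin{pmatrix}4&-1&-1\\-1&5&-1\\-1&-1&6\end{pmatrix}.$$
The determinant is the prime $103$. The row vector $(29,7,6)$ defines an isomorphism $\Gamma_2/\Gamma_1\to\Z/103$ under which every $b_e$ is nonzero. So each $b_e$ generates this group. Take a vertex as the base point. Then $\mu(v)\in\Gamma_2/\Gamma_1$ for all vertices $v$, and hence the line extending any edge of $W_1$ passes through $0\in J$.

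Lift each edge $e$ to $V$ and choose a point of $\Gamma_1$ on its line. Draw a segment from each end of the edge to this point. Frame the segment from $e^-$ by $b_e$ and the segment from $e^+$ by $-b_e$. Their sum is the framed edge. Let $Y_v$ be the sum in $J$ of the three framed segments issuing from a vertex $v$. They all run from $\mu(v)$ to $0$, and their framings add up to zero. Thus $Y_v$ is an algebraic cycle, and $W_1=\sum_vY_v$.

The map $x\mapsto\mu(v)-x$ reverses each of the three segments and negates its framing, so it preserves $Y_v$. Therefore $Y_v^-$ is the translate of $Y_v$ by $-\mu(v)$. Let $p_v\in\Gamma_2$ lift $\mu(v)$, and let $S=\R/103\Z$. As $103p_v\in\Gamma_1$, the map $(x,s)\mapsto(x-sp_v,s)$ is a tropical automorphism of $J\times S$. Apply it to $Y_v\times S$ and sum over $v$. The resulting cycle has the fibre $W_1$ at $s=0$ and the fibre $W_1^-$ at $s=1$.
\end{proof}

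\end{document}
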